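\documentclass[aps,preprint]{revtex4}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\begin{document}
\title{Magnetoresistance of a hopping conductor with superconducting leads:
Sum rule for the contact resistance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\pacs{72.20.Ee, 74.45.+c, 74.50.+r}

\begin{abstract}
A transparent contact between a lead and a variable-range hopping conductor
is studied within the Miller--Abrahams network. The treatment is
asymptotically exact at large hopping exponent $\xi$. A change of the contact
is shown to be equivalent to a change of the sample length $L$ by $a/2$ times
the mean change of the logarithm of the tunneling rate, where $a$ is the
localization length. The weight in this mean does not depend on the contact.
For superconducting leads with a gap $\Delta\ll\xi T$, single-particle
tunneling gives a magnetoresistance peak of relative height
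$\alpha(a/L)(\Delta/T)^{2}/\xi$ with $\alpha\sim1$. This replaces the earlier
estimate $\propto\xi^{-3}e^{-\xi}$. With phonon-assisted pair tunneling the
peak saturates at $(a/L)\ln(\Gamma/\Gamma_{A})$, where $\Gamma$ and
$\Gamma_{A}$ are the one- and two-particle transparencies.
\end{abstract}
\maketitle

Agrinskaya \textit{et al.} \cite{Agr} observed a peak of negative
magnetoresistance in metallic p-GaAs/AlGaAs structures with indium leads and
traced it to the closing of the superconducting gap $\Delta$. Insulating
samples showed no peak. To explain this, they estimated that in the hopping
regime the relative height of the peak is reduced by the factor
\begin{equation}
\xi^{-3}e^{-\xi},\label{old}
\end{equation}
where $\xi$ is the critical hopping exponent. They proposed to use the effect
to tell strong localization from weak localization.

Later work dealt with pair tunneling \cite{KZGV,KBG}. The contact conductance
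was calculated for a barrier so opaque that all the sites near it have the
same potential, as in Ref.~\cite{LS}. For a transparent barrier the potentials
of these sites are set by the percolation cluster. In that case Kozub
\textit{et al.} \cite{KZGV} estimated the conductance by counting suitable
pairs of sites. We know of no controlled calculation for a transparent
contact, with either a normal or a superconducting lead.

Here we give such a calculation. We prove that a change of the contact acts as
a change of the sample length. The added length is $a/2$ times an energy
average of the change in the logarithm of the tunneling rate. The contact
resistance therefore grows together with the bulk resistance, and the factor
$e^{-\xi}$ in Eq.~(\ref{old}) is absent. We obtain the dependence of the peak
on the gap and on the barrier, up to one coefficient of order unity. In the
pair-tunneling regime the coefficient is found as well.

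The starting point is an exact sum rule that follows from translational
invariance. Its terms are compared by local modifications of the network. This
idea is borrowed from percolation theory, where it is due to Aizenman and
Grimmett \cite{AG} (see Ref.~\cite{FPR} for random sites). No critical
exponents or scaling hypotheses are used.

\section{Model}

We consider Mott hopping in $d=2$ or $3$ dimensions with a constant density of
states $g$. Lengths are measured in units of $a/2$ and energies in units of
$T$, except in the final formulas. The sample occupies $0<x<L$. It is periodic
in the transverse coordinates $y$ with period $W$, and the contact area is
$\mathcal{A}=W^{d-1}$. The sites form a Poisson set $\omega$ of density
$\lambda=gT(a/2)^{d}$ in the space $(x,y,\varepsilon)$,
$|\varepsilon|\le\varepsilon_{b}$. They are joined by the Miller--Abrahams
conductances \cite{MA,AHL,SE}
\begin{equation}
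c_{ij}=e^{-\xi_{ij}},\qquad
\xi_{ij}=r_{ij}+E(\varepsilon_{i},\varepsilon_{j}),\qquad
E(\varepsilon,\varepsilon')=\max(|\varepsilon|,|\varepsilon'|,
|\varepsilon-\varepsilon'|).
\end{equation}
Let $\xi$ be the percolation threshold for $\xi_{ij}$ in an infinite medium.
By scaling, $\lambda\xi^{d+1}$ is a numerical constant. In ordinary units the
hopping length is $r_{h}=\xi a/2$ and the hopping band is
$\varepsilon_{0}=\xi T$.

Site $i$ is joined to the left lead by the conductance
\begin{equation}
b_{i}=\exp[-x_{i}-|\varepsilon_{i}|-s(\varepsilon_{i})].\label{b}
\end{equation}
The right lead is described in the same way by $L-x_{i}$ and a function
$s'(\varepsilon)$. For a normal lead $s=\ln(1/\Gamma)$, where $\Gamma$ is the
barrier transparency normalized to the bulk prefactor. In a superconducting
lead a single electron needs an energy of at least $\Delta$, so that $s$
increases by
\begin{equation}
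u(\varepsilon)=(\Delta-|\varepsilon|)_{+},\qquad z_{+}=\max(z,0).\label{gap}
\end{equation}
We keep $s$, $s'$ and $u$ arbitrary, which allows for any energy-dependent
prefactor of the contact rate. The only effect of the magnetic field is to
close the gap.

We study the limit $\xi\to\infty$ under the conditions
\begin{equation}
|s|,|s'|\le S,\quad 1\le S=o(\xi),\quad \xi^{3}\le L\le W/2,\quad
\varepsilon_{b}\ge2\xi,\quad \ln W,\ \ln\varepsilon_{b}=o(\xi).\label{cond}
\end{equation}
Thus the contacts are transparent on the scale of $e^{-\xi}$, and the mean
number of sites is $N=e^{o(\xi)}$. The mean conductance is denoted by
$F(s,s')=\langle G\rangle$. The letter $C$ stands for positive constants that
depend only on $d$. All estimates are uniform in $s$ and $s'$.

Two theorems of percolation theory will be needed. For our network, after
rescaling, they read as follows for any fixed $\eta>0$.

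(i) The probability that a typical site is connected to a distance $n\xi$ by
links with $\xi_{ij}\le(1-\eta)\xi$ decays exponentially in $n$
(Ref.~\cite{FM}, Theorem 1).

(ii) With probability tending to one as $n\to\infty$, a cube of side $n\xi$ is
crossed by a path of links with $\xi_{ij}\le(1+\eta)\xi$. The end sites of the
path lie beyond two opposite faces, and its other sites lie inside the cube
(Ref.~\cite{FH}, Theorem 3.8).

\section{Theory}

We will prove the following statement. There is a probability density
$p(\varepsilon)$, independent of $s$ and $s'$, such that for any $u$ with
$|s+u|\le S$
\begin{equation}
F(s,s')-F(s+u,s')=\delta\left|\frac{\partial F}{\partial L}\right|,\qquad
\delta=\int p(\varepsilon)u(\varepsilon)\,d\varepsilon+o(\|u\|).\label{main}
\end{equation}
Here $\|u\|=\xi^{-1}\int|u|e^{-|\varepsilon|/\xi}d\varepsilon$. The derivative
$\partial F/\partial L$ is negative and is the same for all contacts up to a
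factor $1+o(1)$. The density satisfies
\begin{equation}
p\le\frac{C}{\xi},\qquad
p\ge\frac{1}{C\xi}\ \ \text{at}\ |\varepsilon|\le\frac{\xi}{4},\qquad
p(\varepsilon)=p(0)[1+o(1)]\ \ \text{at}\ |\varepsilon|=o(\xi),\label{p}
\end{equation}
and its weight outside the interval $|\varepsilon|<\xi$ is $o(1)$.

\textit{Circuit relations.} Let the left lead have potential 0 and the right
lead potential 1. Then $G$ is the minimum of the Joule heat over the site
potentials. A resistor between a site and the left lead will be called a load.
Let $V_{l}$ be the potential of site $l$, and $R_{l}$ its resistance to the
two leads joined together. An additional load of conductance $b$ changes the
potential to $V_{l}(b)=V_{l}/(1+bR_{l})$, and $dG/db=V_{l}(b)^{2}$. Grounding
the site therefore raises $G$ by
\begin{equation}
P_{l}=\int_{0}^{\infty}V_{l}(b)^{2}\,db=V_{l}^{2}/R_{l}.\label{P}
\end{equation}
Loads can only lower the potentials. Hence the gain of $G$ from several loads
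does not exceed the sum of their separate gains.

We will often insert a probe into $\omega$. This is a new site $k$ at
$x_{k}<L/2$ with the usual links $c_{kl}$, but with a load $b$ in place of
$b_{k}$. Its link to the right lead is below $e^{S-L/2}$ and is omitted. Let
$I_{l}\ge0$ be the current in the link $kl$ when the probe is at potential 1
and both leads are at 0. By reciprocity the short-circuit current of the probe
is $\sum I_{l}V_{l}$, so its potential is
\begin{equation}
U_{k}(b)=\frac{\sum_{l}I_{l}V_{l}}{b+\sum_{l}I_{l}},\qquad
I_{l}\le\frac{1}{R_{l}+1/c_{kl}}.\label{U}
\end{equation}
Here $V_{l}$ and $R_{l}$ refer to the network without the probe. The
inequality holds because $I_{l}$ alone raises the potential of $l$ to
$R_{l}I_{l}$, and the other currents raise it further. A grounded probe acts
as a set of loads $c_{kl}$, and its gain is
\begin{equation}
H_{k}\le\sum_{l}\frac{V_{l}^{2}}{R_{l}+1/c_{kl}}.\label{H}
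\end{equation}

Put $h(x)=\langle H_{k}\rangle$ for a probe of zero energy at depth $x$. Any
other energy gives weaker links and a smaller gain. Suppose that sites
$l,m,\dots$ are added to $\omega$. Then $P_{l}$ is at most the gain, relative
to $\omega$, from inserting all of them grounded. Thus
\begin{equation}
\langle P_{l}(\omega+l+m+\dots)\rangle\le h(x_{l})+h(x_{m})+\dots\label{mom}
\end{equation}
Sums over sites are averaged by the Mecke formula \cite{LP},
$\langle\sum_{l\in\omega}f(l,\omega)\rangle
=\lambda\int dl\,\langle f(l,\omega+l)\rangle$,
and by its analog for several distinct sites.

\textit{Negligible terms.} Fix a small $\eta>0$, and call a link strong if its
conductance exceeds $e^{-(1-\eta)\xi}$. Take a trial potential equal to 1 on
the sites joined to the right lead by strong links, and to 0 elsewhere. By
(i), the former sites lie at $x>3L/4$, except with a probability exponentially
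small in $\xi^{2}$. We ignore this event, as well as the similarly rare event
that there are more than $2N$ sites. The trial potential drops only on links
that are not strong. Since $\eta$ is arbitrary, the total current is at most
\begin{equation}
J=e^{-\xi+o(\xi)},\label{J}
\end{equation}
whatever is inserted, removed, loaded or short-circuited at $x<L/2$. The
current in any one link is also at most $J$.

A node with load $b$ has a potential of at most $\min(1,J/b)$. In integrals
such as (\ref{P}) it is therefore enough to keep the window
\begin{equation}
e^{-(1+\eta)\xi}<b<e^{-(1-\eta)\xi}.\label{win}
\end{equation}
The rest contributes at most $e^{-(1+\eta)\xi+o(\xi)}$. Terms of this size
will be called negligible. They are to be compared with
\begin{equation}
\bar h=\max_{x\le2\xi^{2}}e^{-Kx/\xi}h(x),
\end{equation}
where the numerical constant $K\ge1$ is chosen below.

Let us show that $\bar h\ge e^{-\xi-o(\xi)}$. A link that crosses the plane
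$x=0$ and ends at $l$ has an exponent of at least $x_{l}+|\varepsilon_{l}|$.
It can thus be replaced by a contact link at the cost of a factor $e^{-S}$.
The same is true at $x=L$. Hence (ii) gives $G\ge e^{-(1+\eta)\xi-o(\xi)}$
with probability tending to one. Choose $x_{0}$ with
$\xi\ln W\ll x_{0}\ll\xi^{2}$. By (i), with probability tending to one, all
sites joined to the left lead by strong links lie at $x<x_{0}$.

The whole current enters this cluster, the lead included, through $e^{o(\xi)}$
links that are not strong. One of them carries at least
$e^{-(1+\eta)\xi-o(\xi)}$ and dissipates at least $e^{-(1+3\eta)\xi-o(\xi)}$.
Its exponent is below $2\xi$, so it ends on a site with $x<x_{0}$. Removal of
a site lowers $G$ by at least the heat released in its links. On the other
hand, the mean of $\sum_{x_{l}<x_{0}}[G(\omega)-G(\omega-l)]$ is at most
$Ne^{Kx_{0}/\xi}\bar h=e^{o(\xi)}\bar h$. As $\eta$ is arbitrary, the bound
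follows.

Negligible terms are thus exponentially smaller than $\bar h$, even after
summation over the sample, and we drop them. Since $h\le C\lambda\le1$, we also
have $h(x)\le e^{Kx/\xi}\bar h$ for all $x<L/2$.

\textit{The sum rule.} The mean heat released in the left contact links, per
unit energy of the site, is
\begin{equation}
D(\varepsilon)=-\frac{\delta F}{\delta s(\varepsilon)}
=\lambda\mathcal{A}\int db\,\langle U_{k(b)}(b)^{2}\rangle.\label{D}
\end{equation}
Here $k(b)$ is the point with energy $\varepsilon$, $y=0$ and
$x=\ln(1/b)-|\varepsilon|-s(\varepsilon)$, and the integral is restricted to
$x>0$. Put $D=\int D(\varepsilon)d\varepsilon$.

Now move the left lead outward by $dL$. Every $b_{i}$ is multiplied by
$e^{-dL}$, and a layer of thickness $dL$ is filled with new sites. The result
is just a sample of length $L+dL$. Therefore, exactly,
\begin{equation}
-\frac{\partial F}{\partial L}=D-Q,\qquad
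Q=\lambda\int dy\,d\varepsilon\,\langle G(\omega+o)-G(\omega)\rangle\ge0,
\label{sum}
\end{equation}
where $o=(0,y,\varepsilon)$ is a site on the interface. We will see that
$Q\ll D$.

\textit{Upper bounds.} Let $\mathcal{B}$ be the region $x\le4\xi$,
$|y|\le2\xi$, $|\varepsilon|\le2\xi$, and let $n$ be the number of sites in
it. Take a probe with $y=0$ and $x\le2\xi$, whose position may depend on $b$.
Its links to sites outside $\mathcal{B}$ are weaker than $e^{-2\xi}$.
Equation (\ref{U}) gives
$U_{k}(b)\le\sum_{l\in\mathcal{B}}V_{l}(b)+2Ne^{-2\xi}/b$, whence
\begin{equation}
\int U_{k}(b)^{2}\,db\le2n\sum_{l\in\mathcal{B}}P_{l}.\label{nP}
\end{equation}
Since $\lambda|\mathcal{B}|\le C$, averaging with the help of (\ref{mom})
yields
\begin{equation}
D(\varepsilon)\le C\lambda\mathcal{A}\bar h.\label{up}
\end{equation}
At $|\varepsilon|>2\xi$ we use instead the obvious bound
$D(\varepsilon)\le\lambda\mathcal{A}e^{S-|\varepsilon|}$.

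To bound $Q$ we replace $G(\omega+o)-G(\omega)$ by $H_{o}$ and apply
(\ref{H}). Sites with $x_{l}+|\varepsilon_{l}|>2\xi$ give a negligible
contribution. For the others we use $R_{l}\le1/b_{l}$:
\[
\frac{V_{l}^{2}}{R_{l}+1/c_{ol}}\le P_{l}\min(1,c_{ol}/b_{l})
\le P_{l}\min(1,e^{S-\tau}),\qquad
\tau=\xi_{ol}-x_{l}-|\varepsilon_{l}|\ge0.
\]
The points $o$ with $\tau\le\tau_{0}$ satisfy
$|y-y_{l}|^{2}\le\tau_{0}^{2}+4\xi\tau_{0}$. Their energies lie in an interval
of length $|\varepsilon_{l}|+2\tau_{0}$. The integral of $\min(1,e^{S-\tau})$
over $o$ is therefore at most $C\xi(S\xi)^{(d-1)/2}$. By (\ref{mom}), the mean
sum of $P_{l}$ over these sites is at most $C\lambda\mathcal{A}\xi^{2}\bar h$.
Thus
\begin{equation}
Q\le C(S/\xi)^{(d-1)/2}\,\lambda\mathcal{A}\xi\bar h.\label{Q}
\end{equation}

\textit{Transfer of the potential between cubes.} To obtain a lower bound on
$D(\varepsilon)$ we must carry a potential from an arbitrary site to a contact
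link. Fix $b$ in the window (\ref{win}). For a cube $\mathcal{C}$ in the space
$(x,y,\varepsilon)$, let $M(\mathcal{C})$ be the largest $V_{l}(b)$ among its
sites, with $M=0$ for an empty cube. Consider two cubes of side at most
$\xi/20$ in the region $|\varepsilon|\le\xi$. Suppose that $c_{lk}\ge b$ and
$b_{k}\le b$ for all points $l\in\mathcal{C}$, $k\in\mathcal{C}'$. We claim
that
\begin{equation}
\langle M(\mathcal{C})^{2}\rangle\le
C\left(1+\frac{1}{\lambda|\mathcal{C}'|}\right)
\langle M(\mathcal{C}')^{2}\rangle.\label{step}
\end{equation}

Let $\mathcal{B}'$ be the set of points whose exponent to some point of
$\mathcal{C}'$ is at most $2\xi$. It contains $\mathcal{C}'$, and
$\lambda|\mathcal{B}'|\le C$. Attach the load $b$ to the site $l$ that
realizes $M(\mathcal{C})=\theta$, and denote the resulting potentials by $v$.
Note that removal of a site $m$ lowers any potential by at most $v_{m}$.
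Indeed, $(v-v_{m})_{+}$ is subharmonic and vanishes at $m$. It remains
subharmonic when the links to $m$ are cut, so the maximum principle applies.

We now remove sites one at a time. At step $j=1,2,\dots$ we remove a site of
$\mathcal{B}'$ whose present potential is below $2^{-j-1}\theta$, if there is
one. The total drop of any potential is less than $\theta/2$, so $l$ survives.
The process stops after a set $X$ of $q$ sites has been removed. All remaining
sites of $\mathcal{B}'$ then have $v\ge\theta'=2^{-q-2}\theta$.

Suppose first that a site $k$ remains in $\mathcal{C}'$. Its resistance to the
leads, through $l$ and the load, is at most $2/b$. With a load $b$ of its own
it therefore keeps a potential of at least $\theta'/3$.

If $\mathcal{C}'$ is empty, insert a site at any point $k\in\mathcal{C}'$ with
total load $b+b_{k}\le2b$. Apply (\ref{U}) to the network loaded at $l$. The
path through $l$ gives $Y=\sum I_{m}\ge b/2$. Sites outside $\mathcal{B}'$
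contribute less than $2Ne^{-2\xi}\le b/4$ to $Y$. The potential of $k$ is thus
at least $\theta'(Y/2)/(2b+Y)\ge\theta'/10$.

In both cases, taking the load off $l$ only raises the potentials. We conclude
that
\[
M(\mathcal{C})^{2}\le1600\sum_{X\subset\omega\cap\mathcal{B}'}
4^{|X|}f(\omega-X).
\]
Here $f=M(\mathcal{C}')^{2}$ if $\mathcal{C}'$ is occupied. Otherwise $f$ is
the average of $M(\mathcal{C}')^{2}$ over the position of one site inserted
into $\mathcal{C}'$. By the Mecke formula the mean of the sum is
$e^{4\lambda|\mathcal{B}'|}\langle f\rangle$. Insertion into an empty cube
produces each configuration with one site in $\mathcal{C}'$ exactly once, so
$\langle f\rangle\le(1+1/\lambda|\mathcal{C}'|)
\langle M(\mathcal{C}')^{2}\rangle$. This proves (\ref{step}).

The insertion argument also applies to a probe at a fixed point $k$ with
$c_{lk}\ge b$ for all $l\in\mathcal{C}$. It gives
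\begin{equation}
\langle M(\mathcal{C})^{2}\rangle\le C\langle U_{k}(b)^{2}\rangle.\label{last}
\end{equation}

\textit{Lower bound.} Take a zero-energy probe $k$ at $y=0$ and depth
$x\le2\xi^{2}$. By (\ref{H}), $h(x)$ is at most the mean sum of $P_{l}$ over
the sites with $r_{kl}+|\varepsilon_{l}|\le(1+\eta)\xi$. Divide the space into
cubes of side $\kappa\xi$, with faces at $x=0$ and $\varepsilon=0$. Here
$\kappa$ is small and $\eta\le\kappa/2$. We set aside three groups of sites.

The first group has $x_{l}+|\varepsilon_{l}|<(1-2\eta)\xi$. For these sites
$P_{l}\le J^{2}R_{l}\le J^{2}/b_{l}$, which is negligible. The second group
has $|\varepsilon_{l}|>(1-10\kappa)\xi$ and occupies a volume of at most
$C(\kappa\xi)^{d+1}$. The third group consists of the sites that share their
cube with another site. By (\ref{mom}), the last two groups contribute at most
$C_{2}\kappa^{d+1}e^{K(x/\xi+3)}\bar h$, where $C_{2}$ does not depend on $K$
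or $\kappa$.

Each remaining site is alone in its cube $\mathcal{C}$, so that
$P_{l}=\int M(\mathcal{C})^{2}db$. From this cube we build a chain. In it all
links between consecutive cubes have exponents of at most $(1-\eta)\xi$, and
all cubes after the first lie in the region $x+|\varepsilon|\ge(1+2\eta)\xi$.
Equation (\ref{step}) then holds at each step throughout the window.

The first step is a shift by $4\kappa\xi$ away from the lead. Its exponents
are at most $(1-3\kappa)\xi$, and the new cube has
$x+|\varepsilon|\ge(1-2\eta+2\kappa)\xi$. We continue through adjacent cubes,
first away from the lead until $x\ge2\xi$, and then to zero energy. This takes
at most $C/\kappa$ steps.

Next we pass through adjacent cubes of side $\xi/20$ with
$0\le\varepsilon\le\xi/20$ and $x\ge1.2\xi$. We end at the cube
$\mathcal{C}_{*}$ whose lowest corner is $(1.2\xi,0,0)$. This takes at most
$20x/\xi+C$ steps. Each of them costs a factor $C_{1}$ that does not depend on
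$\kappa$, and we choose $K=20\ln C_{1}$.

Finally, let $|\varepsilon|\le\xi/4$. The point $k(b)$ of Eq.~(\ref{D}) has
$0.7\xi\le x\le1.1\xi$, and its exponents to $\mathcal{C}_{*}$ are below
$0.9\xi$. We can therefore apply (\ref{last}). Integrating over $b$ and
summing over the initial cubes, we obtain
\[
e^{-Kx/\xi}h(x)\le C_{2}\kappa^{d+1}e^{3K}\bar h
+C(\kappa)\frac{D(\varepsilon)}{\lambda\mathcal{A}}.
\]
Fix $\kappa$ so that the first coefficient is below $1/2$, and maximize over
$x$. The result is
\begin{equation}
D(\varepsilon)\ge\lambda\mathcal{A}\bar h/C\qquad\text{at}\quad
|\varepsilon|\le\xi/4.\label{low}
\end{equation}
Together with (\ref{up}), this shows that $D$ is of the order of
$\lambda\mathcal{A}\xi\bar h$. Equations (\ref{sum}) and (\ref{Q}) now give
\begin{equation}
-\frac{\partial F}{\partial L}
=D\left[1+O\!\left((S/\xi)^{(d-1)/2}\right)\right].\label{rule}
\end{equation}

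\textit{Energy dependence.} For $|\varepsilon|\le2\xi$ introduce a probe at
the fixed point $k_{\varepsilon}=((\xi-|\varepsilon|)_{+},0,\varepsilon)$ and
the function
\[
\gamma(\varepsilon)=\int_{0}^{\infty}
\langle U_{k_{\varepsilon}}(b)^{2}\rangle\,db.
\]
Compare $k_{\varepsilon}$ with any probe whose exponents differ from its own
by at most $3\eta\xi$. Examples are $k(b)$ with $b$ in the window, and
$k_{\varepsilon'}$ with $|\varepsilon'-\varepsilon|\le\eta\xi$. Let
$\Omega\subset\mathcal{B}$ be the shell
$|\xi_{k_{\varepsilon}m}-\xi|\le6\eta\xi$, for which
$\lambda|\Omega|\le C\eta$. Multiply (\ref{nP}) by the number of sites in
$\Omega$ and use (\ref{mom}). This shows that configurations with an occupied
shell contribute at most $C\eta\bar h$ to $\int\langle U^{2}\rangle db$ for
either probe.

If the shell is empty, both probes have exponents below $(1-3\eta)\xi$ to the
same set of sites, and above $(1+3\eta)\xi$ to all other sites. Cutting a link
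of the second kind changes $U$ by at most its conductance divided by $b$, that
is, by at most $e^{-2\eta\xi}$. Short-circuiting a link of the first kind
changes $U$ by at most the voltage across it, which is below
$Je^{(1-3\eta)\xi}$. These operations turn both probes into the same circuit.
Their potentials thus differ by at most $e^{-2\eta\xi+o(\xi)}$, which is
negligible after integration over the window.

At $|\varepsilon|\ge(1-2\eta)\xi$ there are no links of the first kind, and
both $\gamma$ and $D(\varepsilon)/\lambda\mathcal{A}$ are $O(\eta\bar h)$. At
smaller energies $k(b)$ lies inside the sample for all $b$ in the window.
Therefore
\begin{equation}
D(\varepsilon)=\lambda\mathcal{A}[\gamma(\varepsilon)+O(\eta\bar h)],\qquad
|\gamma(\varepsilon)-\gamma(\varepsilon')|\le C\eta\bar h\quad\text{at}\quad
|\varepsilon-\varepsilon'|\le\eta\xi.\label{cont}
\end{equation}
The constants do not depend on $\eta$, which can be taken arbitrarily small as
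$\xi\to\infty$.

\textit{Independence of the contacts.} All potentials increase with $s$ and
decrease with $s'$, and so does $\gamma$. Hence
$\gamma_{-}\le\gamma\le\gamma_{+}$, where $\gamma_{\pm}$ corresponds to
$s=\pm S$, $s'=\mp S$. These two extreme samples are mirror images of each
other, so they have the same $F(L)$. By (\ref{rule}) and (\ref{cont}),
\[
\int\gamma_{+}\,d\varepsilon=[1+o(1)]\int\gamma_{-}\,d\varepsilon.
\]
It follows that $D$ and $\partial F/\partial L$ are the same for all contacts
up to a factor $1+o(1)$, and that $\bar h$ is of the same order for all of
them.

The difference $\gamma_{+}-\gamma_{-}$ is nonnegative, and its integral is
$o(\xi\bar h)$. By (\ref{cont}) it varies by $O(\eta\bar h)$ over an interval
of length $\eta\xi$. It is therefore $o(\bar h)$ at every energy. Define
$p(\varepsilon)=D(\varepsilon)/D$ for the sample with $s=s'=0$. Then, for any
contacts,
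\begin{equation}
D(\varepsilon)=\left|\frac{\partial F}{\partial L}\right|
\left[p(\varepsilon)+o\!\left(\xi^{-1}e^{-|\varepsilon|/\xi}\right)\right].
\end{equation}
Substitute this into (\ref{D}) and integrate along the path $s+tu$,
$0\le t\le1$. This gives Eq.~(\ref{main}). The stated properties of $p$ follow
from (\ref{up}), (\ref{low}), (\ref{cont}) and the smallness of $\gamma$ at
$|\varepsilon|\ge(1-2\eta)\xi$. The proof is complete.

\textit{Barrier and gap.} Let us return to ordinary units. If the transparency
is reduced from $\Gamma_{1}$ to $\Gamma_{2}$, then $u$ is constant, and only
the normalization of $p$ matters:
\begin{equation}
\delta=\frac{a}{2}\ln\frac{\Gamma_{1}}{\Gamma_{2}}\,[1+o(1)].\label{log}
\end{equation}
Now let the gap open, with $\Delta\ll\varepsilon_{0}$. The function
(\ref{gap}) is concentrated where $p$ is constant, and its integral is
$(\Delta/T)^{2}$. Denote the dimensionless value of $\xi p(0)$ by $\alpha$.
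Then
\begin{equation}
\delta=\frac{\alpha a}{2\xi}\left(\frac{\Delta}{T}\right)^{2}[1+o(1)],\qquad
1/C\le\alpha\le C.\label{single}
\end{equation}
The coefficient $\alpha$ depends neither on $\Delta$ nor on $\Gamma$.

\textit{Pair tunneling.} At low temperatures one has to include the transfer
of two electrons from sites $i$ and $j$ to the condensate. It is driven by
$V_{i}+V_{j}$. In the dimensionless units it adds to the Joule heat the term
\begin{equation}
\Phi=\sum_{i<j}c_{ij}^{A}(V_{i}+V_{j})^{2},\qquad
c_{ij}^{A}=\Gamma_{A}\exp\left[-x_{i}-x_{j}-\frac{|y_{i}-y_{j}|}{\zeta}
-E(\varepsilon_{i},-\varepsilon_{j})\right].\label{pair}
\end{equation}
We adopt this rate as a model. Its spatial exponents follow Ref.~\cite{KZGV},
with $\zeta$ of the order of the coherence length divided by $a$. The energy
factor is the Miller--Abrahams one, which means that a phonon takes up the
mismatch $\varepsilon_{i}+\varepsilon_{j}$. The prefactor
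$\Gamma_{A}\propto\Gamma^{2}$ includes the interference effects of
Ref.~\cite{KBG}.

Put $\Lambda=\ln(\Gamma/\Gamma_{A})$ and
$w=\xi(\xi/\zeta^{d-1})^{1/(d+1)}$. We assume that
\begin{equation}
w+\ln N\ll\Lambda\ll\xi,\qquad\zeta\xi\le W,\qquad\Delta\ge T.\label{condA}
\end{equation}
Thus the coherence length is large, while the ratio $\Delta/\varepsilon_{0}$
is now arbitrary.

Divide the interface into cells of side between $\zeta w$ and $2\zeta w$. The
mean number of sites with $x\le w$ and $|\varepsilon|\le w$ over one cell is
at least $\xi/C$. Every cell then has three such sites, except with a
probability exponentially small in $\xi$. By (\ref{J}) this exception is
negligible. For any site $i$, choose two other sites $j,j'$ of this kind over
the same cell. All three pair conductances among $i,j,j'$ are at least
$\Gamma_{A}e^{-x_{i}-|\varepsilon_{i}|-Cw}$. Moreover,
\[
2V_{i}=(V_{i}+V_{j})+(V_{i}+V_{j'})-(V_{j}+V_{j'}).
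\]
Hence $\Gamma_{A}e^{-x_{i}-|\varepsilon_{i}|-Cw}V_{i}^{2}\le\Phi$ for each
$i$. In the opposite direction we use
$c_{ij}^{A}\le\Gamma_{A}e^{-x_{i}-|\varepsilon_{i}|}$ and
$(V_{i}+V_{j})^{2}\le2V_{i}^{2}+2V_{j}^{2}$. Summation over the sites shows
that $\Phi$ lies between the two expressions
\[
e^{\pm\Lambda'}\,\Gamma_{A}\sum_{i}e^{-x_{i}-|\varepsilon_{i}|}V_{i}^{2},
\qquad\Lambda'=C(w+\ln N)=o(\Lambda).
\]

By the minimum principle, $G$ lies between the conductances for two contacts
of the form (\ref{b}), with
$e^{-u_{\pm}}=e^{-(\Delta-|\varepsilon|)_{+}}+e^{-\Lambda\pm\Lambda'}$.
Equation (\ref{main}) applies to both of them. Treating the cases
$(\Delta-|\varepsilon|)_{+}\le\Lambda/2$ and
$(\Delta-|\varepsilon|)_{+}>\Lambda/2$ separately, we find
\[
u_{\pm}=[1+o(1)]u_{0}+O(e^{-\Lambda/3}),\qquad
u_{0}=\min\{(\Delta-|\varepsilon|)_{+},\Lambda\}.
\]
Here $e^{-\Lambda/3}\ll1/\xi$, whereas $\int pu_{0}\,d\varepsilon\ge1/C\xi$.
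Since $u_{0}$ does not increase with $|\varepsilon|$, Eq.~(\ref{p}) also gives
$\|u_{0}\|\le C\int pu_{0}\,d\varepsilon$. In ordinary units, with a relative
error $o(1)$, we arrive at
\begin{equation}
\delta=\frac{a}{2}\int p(\varepsilon)
\min\left\{\frac{(\Delta-|\varepsilon|)_{+}}{T},\Lambda\right\}d\varepsilon
=\frac{a}{2}\times
\begin{cases}
\alpha\Delta^{2}/(\varepsilon_{0}T), & T\le\Delta\le\Lambda T,\\
\alpha\Lambda(2\Delta-\Lambda T)/\varepsilon_{0}, &
\Lambda T\le\Delta\ll\varepsilon_{0},\\
\Lambda, & \Delta\ge\varepsilon_{0}.
\end{cases}
\label{full}
\end{equation}

\section{Discussion}

Equation (\ref{main}) expresses the effect of the contact through
$\partial F/\partial L$. To convert it into a relative magnetoresistance we
take a macroscopic sample that obeys Ohm's law, $-\partial F/\partial L=F/L$.
Ohm's law is used only at this point. The contributions of the two leads add,
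because $\delta$ for one lead does not depend on the other lead. With $R=1/F$,
the single-particle peak is
\begin{equation}
\frac{R_{S}-R_{N}}{R_{N}}=\frac{2\delta}{L}
=\frac{\alpha}{\xi}\,\frac{a}{L}\left(\frac{\Delta}{T}\right)^{2}.\label{MR}
\end{equation}

Let us compare this with Eq.~(\ref{old}). According to (\ref{rule}), the links
to one lead release the fraction $a/2L$ of the total heat. This is $1/\xi$ of
the heat released in a layer of thickness $r_{h}$, in agreement with one of
the factors $1/\xi$ in Ref.~\cite{Agr}. The gap affects the fraction
$\sim\Delta/\varepsilon_{0}$ of this heat and raises the corresponding
exponents by $\sim\Delta/T$. There is no factor $e^{-\xi}$. The contact links
that release heat are themselves close to critical, so $R_{S}-R_{N}$ grows as
fast as the bulk resistance.

The absence of the peak in the insulating samples of Ref.~\cite{Agr} is
compatible with Eq.~(\ref{MR}), since $a/L$ is small. For illustration, take
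$a=2$~nm and $\Delta/T\approx4$ from that work, and assume $\xi\sim10$ and
$\alpha\sim1$. Then $2\delta$ is a few nanometers, and the peak is below the
reported accuracy of $0.01\%$ for $L\gtrsim40~\mu$m. In a structure a few
microns long it would be about $0.1\%$. These parameters are far from the
asymptotic limit, so the numbers indicate only orders of magnitude.

A missing peak is therefore not by itself a sign of strong localization. A
sharper test is the scaling of the peak. For a metal with a tunnel contact,
$R_{S}-R_{N}$ is set by the barrier and does not involve the bulk resistivity.
For a hopping conductor it is proportional to the bulk resistivity, and in the
single-particle regime it does not depend on $\Gamma$. The barrier reappears
on the plateau of Eq.~(\ref{full}), where
$(R_{S}-R_{N})/R_{N}=(a/L)\ln(\Gamma/\Gamma_{A})$ with no unknown coefficient.

On this plateau $\delta$ is smaller than the hopping length. In
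Ref.~\cite{KZGV} the interface was estimated to be equivalent to a layer
thicker than the correlation length of the percolation cluster. That estimate
counts resonant pairs and thus uses a rate different from (\ref{pair}).
Whatever the pair rate, it can only add to the conductance. At
$\Delta\ll\varepsilon_{0}$, Eq.~(\ref{single}) is therefore an upper bound on
$\delta$ for any model of pair tunneling.

Some questions remain open. We have not calculated $\alpha$, nor shown that it
tends to a limit. It is confined between two positive constants, but may in
principle vary with $\xi$ and with the size of the sample. The derivation does
not cover barriers with $\ln(1/\Gamma)\sim\xi$, or the limit $T\to0$ at a
fixed coherence length, where (\ref{condA}) eventually fails. Coulomb and spin
correlations are outside the model.

In conclusion, a change of a transparent contact to a Mott hopping conductor
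is equivalent to a change of the sample length, given by Eq.~(\ref{main}). The
added length is logarithmic in the transparency, with the coefficient $a/2$.
For superconducting leads the relative height of the magnetoresistance peak is
given by Eqs.~(\ref{full}) and (\ref{MR}). It is of the order of $a/L$ times a
power of $\xi$ and is not exponentially suppressed.

\end{document}
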